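\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Bl}{\operatorname{Bl}}

\numberwithin{equation}{section}

\newtheorem{te}{Theorem}[section]
\newtheorem{pr}[te]{Proposition}
\newtheorem{co}[te]{Corollary}

\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\newenvironment{D}{\par\noindent{\em Proof: }}{\nopagebreak\hfill$\blacksquare$\par\smallskip}

\begin{document}

\title[Higher Todd genera of locally conformal K\"ahler manifolds]{Higher Todd genera\\ of locally conformal K\"ahler manifolds}
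\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact locally conformal K\"ahler manifold which is not globally conformal K\"ahler. We prove that the Todd class of $M$ pairs to zero with every product of cohomology classes of degree one. No assumption is made on the metric, on the complex structure or on the rank. In particular the Todd genus of $M$ vanishes, and $M$ has no map of non-zero degree to a torus. It follows that a compact locally conformal K\"ahler manifold with the real cohomology algebra of a K\"ahler manifold of maximal Albanese dimension is K\"ahler, which proves a conjecture of Vaisman for these topological types. Finally we show that the vanishing of the Todd genus is the only linear relation satisfied by the Chern numbers of all such $M$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{GOPP}, Gini, Ornea, Parton and Piccinni describe a locally conformal K\"ahler manifold by a \emph{presentation} $(K,\Gamma)$: a K\"ahler manifold $K$ and a group $\Gamma$ of holomorphic homotheties with quotient $M$. We call $M$ \emph{strict} if some element of $\Gamma$ is not an isometry. As they point out, the fundamental group of a strict manifold then maps non-trivially to $\R^+$. The present paper is about what else a presentation forces on the topology of a compact $M$.

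The question goes back to Vaisman \cite{Vai}. He proved that a compact strict manifold carries no K\"ahler metric, and conjectured that the reason is topological: a compact locally conformal K\"ahler manifold with the topology of a K\"ahler manifold should be K\"ahler (see also \cite[Chapter 2]{DO}). His more precise conjecture, that some Betti number of odd degree is odd, was disproved by Oeljeklaus and Toma \cite{OT}.

Topological restrictions are known for special metrics, such as Vaisman metrics, pluricanonical metrics and metrics with potential \cite{KK,OV10}. Some complex-analytic restrictions have recently been proved in full generality. Stanciu \cite{Sta} showed that a product of compact complex manifolds is never strict. Pan, Sheng and You \cite{PSY}, and Gentili and Otiman \cite{GO}, proved a conjecture of Ornea and Verbitsky \cite{OV24} on the positivity of the Lee class, which excludes balanced metrics. But, as far as we know, the literature contains no restriction on the cup product or on the Chern numbers of an arbitrary compact strict manifold of complex dimension at least three. Our main result gives both.

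\smallskip

\noindent{\bf Theorem A.}
{\em Let $M$ be a compact strict locally conformal K\"ahler manifold of complex dimension $n\geq 2$. Then
\[
\langle x_1\cup\dots\cup x_{2k}\cup\Td_{n-k}(M),[M]\rangle=0
\]
for all $0\le k\le n$ and all $x_1,\dots,x_{2k}\in H^1(M,\R)$.}

\smallskip

The case $k=0$ says that $\chi(M,\mathcal O_M)=0$. The case $k=n$ does not mention the complex structure, and gives the following.

\smallskip

\noindent{\bf Corollary B.}
{\em A compact strict locally conformal K\"ahler manifold has no map of non-zero degree to a torus. A compact locally conformal K\"ahler manifold whose real cohomology algebra is that of a compact K\"ahler manifold of maximal Albanese dimension is globally conformal K\"ahler.}

\smallskip

For $k=0$ nothing more can be said by linear equations.

\smallskip

\noindent{\bf Theorem C.}
{\em Let $n\geq2$. A rational linear combination of Chern numbers vanishes on all compact strict locally conformal K\"ahler manifolds of complex dimension $n$ if and only if it is a multiple of the Todd genus.}

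\smallskip

We do not settle Vaisman's conjecture for K\"ahler types of smaller Albanese dimension. For those we have only Corollary~\ref{deformation}, which takes the Chern classes into account.

Theorem A is proved by exhibiting a family of Dirac operators on $M$, indexed by the unitary characters of $\Gamma$, all of which are invertible. The use of such families to detect products of classes of degree one is due to Lusztig \cite{Lus}, and Corollary B is an analogue of the theorem of Gromov and Lawson \cite{GL} on positive scalar curvature. Our operators come from the K\"ahler metric of $K$, and depend on a real parameter $a>0$, the exponent of a plurisubharmonic weight provided by \cite{PSY,GO}. As in the work of Takegoshi \cite{Tak} and of Demailly, Peternell and Schneider \cite{DPS} on compact K\"ahler manifolds, the Bochner formula turns harmonic forms into holomorphic ones. The new point is that these can be excluded for all unitary characters at once. Indeed they are sections of a bundle whose degree varies linearly with $a$, because $M$ is strict, whereas the degrees of the divisors of $M$ form a countable set.

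\smallskip

The paper is organized as follows. Section~\ref{presentations} fixes the notation for presentations and constructs the weights. Section~\ref{divisors} contains the countability argument ({\bf Proposition~\ref{countable}}). In Section~\ref{dirac} the Dirac operators are defined and shown to be invertible ({\bf Theorem~\ref{invertible}}). Section~\ref{todd} deduces Theorem A, in a form twisted by a semipositive bundle ({\bf Theorem~\ref{main}}). The topological consequences are collected in Section~\ref{topology}, and Theorem C is proved in Section~\ref{chern}.

\section{Presentations and plurisubharmonic weights}\label{presentations}

From now on $M$ is a compact connected locally conformal K\"ahler manifold of complex dimension $n\geq2$. We use its maximal presentation $(K,\Gamma)$. Thus $K$ is the universal covering, $\Gamma=\pi_1(M)$, and the K\"ahler form $\Omega$ of $K$ satisfies
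\[
\gamma^*\Omega=\rho(\gamma)\Omega
\]
for a homomorphism $\rho\colon\Gamma\to\R^+$. The rank of $M$ in the sense of \cite{GOPP} is the rank of $\rho(\Gamma)$. Until the end of Section~\ref{todd} we assume that $M$ is strict, that is, $\rho\neq1$.

Choose a smooth function $t$ on $K$ with $\gamma^*t=t+\log\rho(\gamma)$. Then $\omega=e^{-t}\Omega$ and $dt$ descend to $M$, and $-dt$ is the Lee form of $\omega$. By \cite{Gau} we may choose $t$ so that $\omega$ is Gauduchon, that is, $\partial\db\omega^{n-1}=0$. The \emph{degree} of a holomorphic line bundle $L$ on $M$ is
\[
\deg L=\int_M i\Theta(L)\wedge\omega^{n-1},
\]
where $\Theta(L)$ is the curvature of any Hermitian metric on $L$.

Let $\T$ be the identity component of the group of homomorphisms $\Gamma\to\mathrm U(1)$. It is a compact torus of dimension $b_1(M)$.

\begin{de}
Let $b\in\R$ and $u\in\T$. A form $\alpha$ on $K$, possibly with values in a bundle lifted from $M$, has \emph{weight} $(b,u)$ if
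\[
\gamma^*\alpha=\rho(\gamma)^b\,u(\gamma)\,\alpha\qquad\text{for all }\gamma\in\Gamma.
\]
We denote by $L_{b,u}$ the flat holomorphic line bundle on $M$ whose sections are the functions of weight $(b,u)$, with the Hermitian metric $|s|^2e^{-2bt}$. We write $L_u$ for $L_{0,u}$.
\end{de}

The following computation is well known, see \cite{OV24}. It is the place where $n\geq2$ and strictness enter.

\begin{pr}\label{degree}
There is a constant $c>0$ such that $\deg L_{b,u}=cb$ for all $b$ and $u$.
\end{pr}

\begin{D}
We have $i\Theta(L_{b,u})=2b\,\ddb t$. Since $\omega^{n-1}=e^{-(n-1)t}\Omega^{n-1}$ and $\Omega$ is closed,
\[
0=\ddb\omega^{n-1}=(n-1)\bigl((n-1)\,i\partial t\wedge\db t-\ddb t\bigr)\wedge\omega^{n-1}.
\]
Hence $c=2(n-1)\int_M i\partial t\wedge\db t\wedge\omega^{n-1}$. This is positive because $t$ is not constant.
\end{D}

We need one recent result. It states that the Bott--Chern class of $\ddb t$ is pseudoeffective. (By Proposition~\ref{degree} the opposite class is not, which fixes the sign conventions.)

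\begin{te}[{\cite[Corollary 3.6]{PSY}, \cite{GO}}]\label{pseff}
There is a quasi-plurisubharmonic function $\varphi\not\equiv-\infty$ on $M$ such that $t+\varphi$ is plurisubharmonic on $K$.
\end{te}

The function $\varphi$ may be singular, and we replace it by smooth ones.

\begin{co}\label{weights}
There are a number $a_0>0$, smooth functions $\varphi_j\le0$ and continuous functions $\varepsilon_j\geq0$ on $M$ such that
\[
\ddb(t+\varphi_j)\geq-\varepsilon_j\,\omega
\]
and, for every $a\in(0,a_0)$,
\[
\lim_{j\to\infty}\bigl\|\varepsilon_j\,e^{-a\varphi_j}\bigr\|_{L^n(M)}=0.
\]
\end{co}

\begin{D}
Demailly's regularization theorem \cite[Theorem 4.1]{Dem94} holds on any compact complex manifold. It gives smooth functions $\varphi_j$ decreasing to $\varphi$ such that
\[
\ddb(t+\varphi_j)\geq-(C\lambda_j+\delta_j)\,\omega.
\]
Here $C$ is a constant, the $\delta_j$ are numbers tending to $0$, and the $\lambda_j$ are continuous functions decreasing at each point to the Lelong number of $\varphi$. Subtracting a constant, we may assume $\varphi_1\le0$. Lelong numbers vanish almost everywhere, so the functions $\varepsilon_j=C\lambda_j+\delta_j$ are uniformly bounded and tend to $0$ almost everywhere.

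By \cite[Theorem 4.4.5]{Hor} and the compactness of $M$, the function $e^{-na_0\varphi}$ is integrable for some $a_0>0$. For $a<a_0$ it dominates $e^{-na\varphi_j}$, and the claim follows by dominated convergence.
\end{D}

\section{Degrees of divisors and holomorphic sections}\label{divisors}

The first Proposition is a known property of all compact complex manifolds, compare \cite{Fuj}. We recall its proof.

\begin{pr}\label{volumes}
The degrees of the line bundles $\mathcal O(Y)$, where $Y$ is a divisor of $M$, form a countable set.
\end{pr}

\begin{D}
It is enough to consider effective divisors. By the Poincar\'e--Lelong formula,
\[
\deg\mathcal O(Y)=2\pi v(Y),\qquad v(Y)=\int_Y\omega^{n-1}.
\]
The effective divisors are the points of a reduced complex space $\mathcal C$, the Barlet space \cite{Bar}. The function $v$ is continuous on $\mathcal C$, and the sets $\{v\le R\}$ are compact by Bishop's theorem \cite[Theorem 1.1]{Lie}. In particular $\mathcal C$ has countably many irreducible components, and $v$ has a minimum on each of them.

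On a holomorphic disc in $\mathcal C$, the function $v$ is the fibre integral of $\omega^{n-1}$ over the corresponding family of divisors. Fibre integration commutes with $\partial\db$, so $v$ is harmonic on the disc. Thus $v$ is pluriharmonic on a desingularization of each irreducible component, and it is constant there by the minimum principle.
\end{D}

\begin{pr}\label{countable}
Let $V$ be a holomorphic vector bundle on $M$. The degrees of the holomorphic line bundles $L$ with $H^0(M,V\otimes L)\neq0$ form a countable set.
\end{pr}

\begin{D}
We may assume that some such $L$ exists. Choose line bundles $L_1,\dots,L_m$ and sections $s_l\in H^0(M,V\otimes L_l)$ with $s_1\wedge\dots\wedge s_m\neq0$, and with $m$ as large as possible. This makes sense because $m$ is at most the rank of $V$.

Let $s$ be a non-zero section of $V\otimes L$. Then $s\wedge s_1\wedge\dots\wedge s_m=0$. By Cramer's rule, in local trivializations we can write $s=\sum f_ls_l$ with unique meromorphic functions $f_l$. By uniqueness, $f_l$ is a global meromorphic section of $L\otimes L_l^{-1}$. At least one $f_l$ is not zero. If $Y$ is its divisor, then
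\[
\deg L=\deg L_l+\deg\mathcal O(Y),
\]
and Proposition~\ref{volumes} applies.
\end{D}

By Proposition~\ref{degree}, the degree of $L_{b,u}$ determines $b$ and does not depend on $u$. Hence we obtain a vanishing statement which is uniform over the whole torus $\T$.

\begin{co}\label{uniform}
Let $V$ be a Hermitian holomorphic vector bundle on $M$. For all real $b$ outside a countable set there is a constant $C$ such that
\begin{equation}\label{coercive}
\|\eta\|_{L^{2n/(n-1)}}\le C\,\|\db\eta\|_{L^2}
\end{equation}
for all $u\in\T$ and all smooth sections $\eta$ of $V\otimes L_{b,u}$.
\end{co}

\begin{D}
By Propositions~\ref{degree} and \ref{countable}, for $b$ outside a countable set we have $H^0(M,V\otimes L_{b,u})=0$ for every $u\in\T$. Fix such a $b$.

Let $\xi_1,\dots,\xi_r$ be closed $1$-forms representing a basis of $H^1(M,\Z)$. Each $L_u$ is isomorphic to the trivial Hermitian line bundle with connection $d+2\pi i\sum y_l\xi_l$, for some $y\in[0,1]^r$. So we are dealing with the operators
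\[
\db_y=\db+2\pi i\sum y_l\,\xi_l^{0,1}
\]
on the fixed bundle $V\otimes L_{b,1}$, all of which are injective. Their common symbol is injective, hence
\[
\|\eta\|_{W^{1,2}}\le C_1\bigl(\|\db_y\eta\|_{L^2}+\|\eta\|_{L^2}\bigr)
\]
with $C_1$ independent of $y$. The last term can be dropped, after enlarging $C_1$. Otherwise there would be $y_\nu\to y$ and $\eta_\nu$ with $\|\eta_\nu\|_{L^2}=1$ and $\db_{y_\nu}\eta_\nu\to0$ in $L^2$, and Rellich's theorem would give a non-zero solution of $\db_y\eta=0$. The Sobolev inequality in real dimension $2n$ now gives \eqref{coercive}.
\end{D}

\section{The Dirac operators of a presentation}\label{dirac}

Let $(E,h)$ be a Hermitian holomorphic vector bundle on $M$ whose curvature is semipositive in the sense of Nakano. For Theorem A one takes $E$ trivial. Fix a number $a>0$ and an index $j$, and endow the lift of $E$ to $K$ with the metric
\[
h\,e^{-a(t+\varphi_j)}.
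\]
Write $\nabla'+\db$ for its Chern connection and $\Theta$ for its curvature. All formal adjoints on $K$ are taken with respect to this metric and to $\Omega$. We consider the operator
\[
\mathcal D=\db+\db^*
\]
on the $E$-valued forms of type $(n,\ast)$ on $K$.

An element $\gamma\in\Gamma$ multiplies the metric of $E$ by a constant and multiplies $\Omega$ by $\rho(\gamma)$. Therefore the operators below change the first component $b$ of the weight as indicated, and leave $u$ unchanged:
\begin{equation}\label{shifts}
\db\colon b\mapsto b,\qquad \db^*,\ \nabla'^*\colon b\mapsto b-1,\qquad *\colon b\mapsto b-q.
\end{equation}
Here $*$ is the complex linear Hodge operator of $\Omega$, acting on forms of type $(n,q)$. It maps them isometrically onto forms of type $(n-q,0)$.

\begin{de}
Let $u\in\T$. We denote by $\mathcal A_u$ the space of sums $\alpha=\alpha_0+\dots+\alpha_n$, where $\alpha_q$ is a smooth $E$-valued $(n,q)$-form on $K$ of weight
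\[
\Bigl(\frac{q+1+a}{2},u\Bigr).
\]
The space $\mathcal B_u$ is defined in the same way, with weights $\bigl(\frac{q+a}2,u\bigr)$.
\end{de}

Multiplication by $e^{-bt}$ turns a form of weight $(b,u)$ into one of weight $(0,u)$. In this way both $\mathcal A_u$ and $\mathcal B_u$ are identified with the space of smooth sections of $\Lambda^{n,\ast}M\otimes E\otimes L_u$.

\begin{pr}\label{symbol}
The operator $\mathcal D$ maps $\mathcal A_u$ to $\mathcal B_u$. The induced operators $D_u$ on $\Lambda^{n,\ast}M\otimes E\otimes L_u$ reverse the parity of $q$ and form a continuous family over $\T$. Their principal symbol is that of the operator $\db+\db^*$ of the Hermitian manifold $(M,\omega)$.
\end{pr}

\begin{D}
By \eqref{shifts}, the $(n,q+1)$-form $\db\alpha_q$ has $b=(q+1+a)/2$, and the $(n,q-1)$-form $\db^*\alpha_q$ has $b=(q-1+a)/2$. These are the weights required in $\mathcal B_u$. On a section $\beta$ of type $(n,q)$ we get
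\[
D_u\beta=e^{-(q+1+a)t/2}\,\db\bigl(e^{(q+1+a)t/2}\beta\bigr)+e^{-(q-1+a)t/2}\,\db^*\bigl(e^{(q+1+a)t/2}\beta\bigr).
\]
Since $\Omega=e^t\omega$, the symbol of $\db^*$ for $\Omega$ is $e^{-t}$ times its symbol for $\omega$. The exponential factors therefore cancel in the symbol of $D_u$. The formula also shows that $D_u$ is the fixed operator $D_1$ coupled to the flat connection of $L_u$.
\end{D}

The weights in $\mathcal A_u$ are exactly those for which the Bochner formula of $K$ can be integrated over $M$. Put
\[
b_q=\frac{1+a-q}{2},\qquad V_q=\Lambda^{n-q,0}M\otimes E.
\]

\begin{pr}\label{bochner}
Let $\alpha\in\mathcal A_u$ satisfy $\mathcal D\alpha=0$. Then $\eta=*\alpha_q$ is a smooth section of $V_q\otimes L_{b_q,u}$, and
\begin{equation}\label{estimate}
\int_M|\db\eta|^2e^{-a\varphi_j}\,dV_\omega\le qa\int_M\varepsilon_j\,|\eta|^2e^{-a\varphi_j}\,dV_\omega .
\end{equation}
The norms in \eqref{estimate} are those induced by $\omega$, by $h$ and by the metric of $L_{b_q,u}$, so they do not depend on $j$.
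\end{pr}

\begin{D}
By \eqref{shifts}, $\eta$ has weight $(b_q,u)$. The Laplacian $\mathcal D^2=\db\db^*+\db^*\db$ preserves the type, hence $\mathcal D^2\alpha_q=0$. Since $K$ is K\"ahler and $\nabla'\alpha_q=0$ for reasons of type, the Bochner--Kodaira--Nakano identity \cite[Chapter VII, \S1]{Dem} gives
\begin{equation}\label{bkn}
\nabla'\nabla'^*\alpha_q+[i\Theta,\Lambda]\alpha_q=0 .
\end{equation}
We write $\langle\ ,\ \rangle_K$ and $|\ |_K$ for the pointwise product and norm given by $\Omega$ and $he^{-a(t+\varphi_j)}$.

By Corollary~\ref{weights},
\[
i\Theta=i\Theta(E,h)+a\,\ddb(t+\varphi_j)\geq-a\varepsilon_je^{-t}\,\Omega
\]
in the sense of Nakano. On forms of type $(n,q)$ this implies \cite[Chapter VII, \S7]{Dem}
\begin{equation}\label{curvature}
\langle[i\Theta,\Lambda]\alpha_q,\alpha_q\rangle_K\geq-qa\,\varepsilon_je^{-t}\,|\eta|_K^2 .
\end{equation}

For the first term of \eqref{bkn} we use Green's formula
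\begin{equation}\label{green}
\langle\nabla'\nabla'^*\alpha_q,\alpha_q\rangle_K\,dV_\Omega=|\nabla'^*\alpha_q|_K^2\,dV_\Omega+d\sigma .
\end{equation}
Here $\sigma$ is the $(2n-1)$-form obtained from $\nabla'^*\alpha_q\wedge\overline{*\alpha_q}$ by contracting with the metric $he^{-a(t+\varphi_j)}$. The two factors have $b=(q-1+a)/2$ and $b=(1+a-q)/2$, with sum $a$. The unitary characters cancel, and $\gamma$ multiplies the metric by $\rho(\gamma)^{-a}$. Hence $\sigma$ is $\Gamma$-invariant.

Moreover $\nabla'^*=-*\db\,*$, so that $|\nabla'^*\alpha_q|_K=|\db\eta|_K$. The forms $\db\eta$ and $\eta$ have degrees $n-q+1$ and $n-q$. From $\Omega=e^t\omega$ and $2b_q=1+a-q$ we obtain
\[
|\db\eta|_K^2\,dV_\Omega=|\db\eta|^2e^{-a\varphi_j}\,dV_\omega,\qquad
e^{-t}|\eta|_K^2\,dV_\Omega=|\eta|^2e^{-a\varphi_j}\,dV_\omega .
\]
Thus \eqref{bkn}, \eqref{curvature} and \eqref{green} give an inequality between top degree forms on $M$:
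\[
|\db\eta|^2e^{-a\varphi_j}\,dV_\omega+d\sigma\le qa\,\varepsilon_j|\eta|^2e^{-a\varphi_j}\,dV_\omega .
\]
Stokes' theorem on $M$ ends the proof.
\end{D}

\begin{te}\label{invertible}
For all $a\in(0,a_0)$ outside a countable set, and for all sufficiently large $j$ (depending on $a$), the operator $D_u$ is invertible for every $u\in\T$.
\end{te}

\begin{D}
For all $a$ outside a countable set, Corollary~\ref{uniform} applies to the $n+1$ pairs $(V_q,b_q)$. Fix such an $a<a_0$, and let $C$ be a constant for which \eqref{coercive} holds for all these pairs. It depends neither on $u$ nor on $j$.

Let $\alpha\in\mathcal A_u$ lie in the kernel of $\mathcal D$, and let $\eta=*\alpha_q$. We use in turn \eqref{coercive}, the inequality $e^{-a\varphi_j}\geq1$, the estimate \eqref{estimate} and H\"older's inequality:
\[
\begin{split}
\|\eta\|^2_{L^{2n/(n-1)}}&\le C^2\int_M|\db\eta|^2e^{-a\varphi_j}\,dV_\omega\\
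&\le C^2na\,\bigl\|\varepsilon_je^{-a\varphi_j}\bigr\|_{L^n}\,\|\eta\|^2_{L^{2n/(n-1)}} .
\end{split}
\]
By Corollary~\ref{weights}, the coefficient on the right is less than $1$ for large $j$. For such $j$ we get $\eta=0$, whatever $q$ and $u$ are. Hence every $D_u$ is injective. By Proposition~\ref{symbol}, $D_u$ is elliptic and has the symbol of a self-adjoint operator. So its index is zero, and it is invertible.
\end{D}

\section{Higher Todd genera}\label{todd}

\begin{de}
Let $X$ be a compact complex manifold, and let $A(X)\subset H^*(X,\R)$ be the unital subalgebra generated by $H^1(X,\R)$. The \emph{higher Todd genera} of $X$ are the numbers $\langle x\cup\Td(X),[X]\rangle$ with $x\in A(X)$.
\end{de}

\begin{re}
In \cite{Ros} the class $x$ is allowed to be any class coming from the fundamental group. We use only those coming from its abelianization, and Remark~\ref{limits} shows that this is necessary.
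\end{re}

\begin{te}\label{main}
Let $M$ be a compact strict locally conformal K\"ahler manifold of complex dimension $n\geq2$, with canonical bundle $K_M$. Let $E$ be a Nakano semipositive holomorphic vector bundle on $M$. Then
\[
\langle x\cup\ch(K_M\otimes E)\cup\Td(M),[M]\rangle=0\qquad\text{for all }x\in A(M).
\]
\end{te}

\begin{D}
Choose $a$ and $j$ as in Theorem~\ref{invertible}, and let $D_u^+$ be the restriction of $D_u$ to the forms with $q$ even. All the $D_u^+$ are invertible, so the index of this family is zero in $K^0(\T)$.

By Proposition~\ref{symbol}, the family has the same symbol as the family of Dolbeault operators of $M$ with coefficients in $K_M\otimes E\otimes L_u$. The bundles $L_u$ are the restrictions of the Poincar\'e line bundle $\mathcal P$ on $M\times\T$, and
\[
c_1(\mathcal P)=\sum_{l=1}^r x_l\otimes y_l,
\]
where $x_1,\dots,x_r$ is a basis of $H^1(M,\Z)$ and $y_1,\dots,y_r$ is a basis of $H^1(\T,\Z)$, see \cite{Lus}. The index theorem for families \cite{AS} gives
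\[
0=\ch(\ind D^+)=\int_Me^{c_1(\mathcal P)}\ch(K_M\otimes E)\Td(M)\quad\text{in }H^*(\T,\Q).
\]
For $l_1<\dots<l_m$, the coefficient of $y_{l_1}\cdots y_{l_m}$ on the right is, up to sign, the number in the statement with $x=x_{l_1}\cdots x_{l_m}$. These monomials span $A(M)$.
\end{D}

Take $E$ trivial. From the identity $e^{-z}\frac{z}{1-e^{-z}}=\frac{-z}{1-e^{z}}$ we get
\[
\ch(K_M)\Td(M)=\sum_m(-1)^m\Td_m(M).
\]
A homogeneous class $x$ pairs with only one term of this sum. This proves Theorem A.

\begin{ex}
On a compact strict locally conformal K\"ahler threefold, for all $x_l\in H^1(M,\R)$, the following classes vanish:
\[
c_1c_2,\qquad x_1x_2(c_1^2+c_2),\qquad x_1x_2x_3x_4c_1,\qquad x_1x_2\cdots x_6 .
\]
\end{ex}

\begin{re}\label{limits}
None of the hypotheses of Theorem~\ref{main} can be dropped.
\begin{itemize}
\item For $n=1$ it fails on the elliptic curve presented by $(\C^*,\Z)$.
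\item Kodaira surfaces and the manifolds of \cite{OT} are aspherical, so their top cohomology comes from the fundamental group. Thus $A(M)$ cannot be replaced by the image of $H^*(\pi_1(M),\R)$.
\item Let $M$ be a Hopf surface blown up at a point, with exceptional curve $Y$. Then $\chi(M,K_M\otimes\mathcal O(Y))=-1$. Thus $E$ cannot be arbitrary.
\end{itemize}
\end{re}

\section{Locally conformal K\"ahler manifolds of K\"ahler topological type}\label{topology}

In this Section $M$ is no longer assumed to be strict.

\begin{co}\label{cup}
If $M$ is strict, then every product of $2n-1$ classes of $H^1(M,\R)$ vanishes. In particular no finite covering of $M$ has a map of non-zero degree to the torus $T^{2n}$.
\end{co}

\begin{D}
Products of $2n$ such classes vanish by Theorem A with $k=n$. By Poincar\'e duality, so do products of $2n-1$ of them. A map of non-zero degree to $T^{2n}$ would give a non-zero product of $2n$ classes. Finally, a finite covering of $M$ is again strict, because $\R^+$ has no torsion.
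\end{D}

\begin{ex}
No complex structure on the following manifolds admits a strict locally conformal K\"ahler metric: the torus $T^{2n}$, a product of $n$ closed oriented surfaces of positive genus, and the connected sum of either of these with any closed oriented manifold.
\end{ex}

Recall that a compact K\"ahler manifold has \emph{maximal Albanese dimension} if its Albanese map is generically finite onto its image. Examples are the submanifolds of complex tori and the products of curves of positive genus, together with their blow-ups and smooth branched coverings.

\begin{co}\label{vaisman}
Let $X$ be a compact K\"ahler manifold of maximal Albanese dimension. If $H^*(M,\R)$ and $H^*(X,\R)$ are isomorphic as graded algebras, then $M$ is globally conformal K\"ahler.
\end{co}

\begin{D}
The two manifolds have the same dimension. Let $f$ be the Albanese map of $X$ and $\kappa$ a K\"ahler class of the Albanese torus. Then $f^*\kappa\in A(X)$ and $(f^*\kappa)^n\neq0$. So some product of $2n$ classes of degree one is non-zero on $X$, hence on $M$. By Corollary~\ref{cup}, $M$ is not strict.
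\end{D}

This completes the proof of Corollary B. A compact K\"ahler manifold with the integral cohomology ring of a torus is a complex torus, see \cite{Cat}. So the K\"ahler hypothesis in that statement can be weakened as follows.

\begin{co}
A compact locally conformal K\"ahler manifold with the integral cohomology ring of a torus is biholomorphic to a complex torus.
\end{co}

When the Albanese map has fibres of positive dimension, we must keep track of the Chern classes.

\begin{co}\label{deformation}
Let $X$ be a compact K\"ahler manifold such that the general fibre $F$ of its Albanese map satisfies $\chi(F,\mathcal O_F)\neq0$. Suppose that there is a diffeomorphism from $M$ to $X$ preserving the real Chern classes; for instance, suppose that $M$ and $X$ are deformation equivalent. Then $M$ is globally conformal K\"ahler.
\end{co}

\begin{D}
Let $f$ and $\kappa$ be as above, and let $Y=f(X)$ have dimension $d$. The class $f_*(\Td_{n-d}(X)\cap[X])$ is a multiple of $[Y]$. The coefficient can be computed over a general point of $Y$. Since $F$ has trivial normal bundle, it is $\int_F\Td(F)=\chi(F,\mathcal O_F)$. Therefore
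\[
\langle(f^*\kappa)^d\cup\Td(X),[X]\rangle=\chi(F,\mathcal O_F)\int_Y\kappa^d\neq0 .
\]
So $M$ has a non-zero higher Todd genus, and by Theorem A it is not strict.
\end{D}

\section{Chern numbers}\label{chern}

Among Chern numbers of projective manifolds, only the multiples of the Todd genus are birational invariants \cite{Kot}. This does not directly give Theorem C, because an arbitrary blow-up of a locally conformal K\"ahler manifold need not be locally conformal K\"ahler. We show that modifications over a single point are enough. They are covered by the argument of Tricerri and Vuletescu \cite{Tri,Vul}, which we recall.

\begin{pr}\label{modification}
Let $M$ be strict, and let $\pi\colon M'\to M$ be the blow-up of an ideal whose zero set is a point $p$. If $M'$ is smooth, it is a strict locally conformal K\"ahler manifold.
\end{pr}

\begin{D}
Let $g_0,\dots,g_m$ generate the ideal on a small ball $B$ around $p$, so that $\pi^{-1}(B)\subset B\times\CP m$. Let $\zeta$ be a cut-off function on $B$ equal to $1$ near $p$. The form $\ddb(\zeta\log\sum|g_l|^2)$ extends smoothly across $\pi^{-1}(p)$, near which it is the restriction of the Fubini--Study form. Call the extension $\tau$.

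Identify $B$ with one of its lifts to $K$. For small $\delta>0$ the form $\pi^*\Omega+\delta\tau$ is K\"ahler on $\pi^{-1}(B)$, and equals $\pi^*\Omega$ near the boundary. Make the same change on each translate $\gamma B$, with $\rho(\gamma)\delta$ in place of $\delta$. The result is a presentation of $M'$ with the same homomorphism $\rho$.
\end{D}

Let $Z$ be a product of projective spaces of total dimension $n-m$, where $2\le m\le n$. Let $H=\mathcal O(1,\dots,1)$, and put
\[
N_k=(H^{-k})^{\oplus m}.
\]

\begin{pr}\label{realization}
For every $k\geq n$ there is an ideal with zero set $0\in\C^n$ whose blow-up is smooth and contains $Z$, in the fibre over $0$, with normal bundle $N_k$.
\end{pr}

\begin{D}
The total space $U$ of $N_k$ is a smooth toric variety of dimension $n$. Some monomial function on $U$ vanishes along every boundary divisor. Indeed, since $k\geq n$, we can multiply the $m$ fibre coordinates by a monomial section of $H^{km}$ involving all the homogeneous coordinates of $Z$. Write this function as a positive power of a primitive monomial $z_1$. Complete $z_1$ to a basis of the lattice of monomials, and multiply the other elements by a high power of $z_1$. We obtain a basis $z_1,\dots,z_n$ consisting of regular functions which vanish along every boundary divisor. It defines a birational morphism $U\to\C^n$ sending the whole boundary, and in particular $Z$, to $0$.

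The monomial sections of $H$ and of $H\otimes N_k^*$ over $Z$ give sections $s_0,\dots,s_w$ of the lift of $H$ to $U$. They define a locally closed embedding of $U$ in $\CP w$. Trivialize $H$ over the open torus in such a way that all the $s_l$ become monomials in $z_1,\dots,z_n$ with positive exponents, and put
\[
\mathfrak a=(s_0,\dots,s_w,z_1^R,\dots,z_n^R).
\]
The zero set of $\mathfrak a$ is the origin. For $R$ large, all the quotients $z_\nu^R/s_l$ are regular on $U$. Hence $U\to\C^n$ lifts to a locally closed embedding of $U$ in $\Bl_{\mathfrak a}\C^n$, which is open because the dimensions agree.

Finally, resolve the singularities of $\Bl_{\mathfrak a}\C^n$ by blow-ups which do not affect its smooth locus. This leaves $U$ unchanged. A composition of blow-ups with centres over $0$ is the blow-up of a single ideal with zero set $0$.
\end{D}

We can now prove Theorem C, in the following equivalent form. Let $\mathcal U_*$ be the rational complex bordism ring, graded by complex dimension. The Chern numbers form a basis of the dual of $\mathcal U_n$, and the products of projective spaces form a basis of $\mathcal U_*$, see \cite{Sto}.

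\begin{te}
For $n\geq2$, the classes of the compact strict locally conformal K\"ahler manifolds of dimension $n$ span the kernel of the Todd genus $\mathcal U_n\to\Q$.
\end{te}

\begin{D}
Let $S\subset\mathcal U_n$ be their span. It lies in the kernel by Theorem A.

Put $e_1=[\CP1]$ and $e_m=[\Bl_p\CP m]-[\CP m]$ for $m\geq2$, where $p$ is a point. The Milnor number of $e_1$ is $2$, and that of $e_m$ is $-(m+(-1)^m)\neq0$. Hence the $e_m$ are polynomial generators of $\mathcal U_*$ \cite{Sto}. The Todd genus is a ring homomorphism sending $e_1$ to $1$ and the other $e_m$ to $0$. So its kernel in $\mathcal U_n$ is spanned by the classes $[Z]e_m$, where $m\geq2$ and $Z$ is a product of projective spaces of dimension $n-m$. We have to show that these classes lie in $S$.

Suppose that a compact complex manifold $X$ contains $Z$ with normal bundle $N$. By \cite{Por}, the Chern numbers of $[\Bl_ZX]-[X]$ are the integrals over $Z$ of universal polynomials in the Chern classes of $Z$ and $N$. For $N=N_k$ this difference is therefore a polynomial function $P(k)$ with values in $\mathcal U_n$. Taking $X=Z\times\CP m$, we see that $P(0)=[Z]e_m$.

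Now let $k\geq n$. Perform the modification of Proposition~\ref{realization} at a point of a Hopf manifold, and call the result $X$. Both $X$ and $\Bl_ZX$ are smooth blow-ups of the Hopf manifold at ideals supported at that point. By Proposition~\ref{modification} they are strict locally conformal K\"ahler manifolds. Hence $P(k)\in S$ for all $k\geq n$. Since $P$ is a polynomial, $P(0)\in S$ as well.
\end{D}

\end{document}
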